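\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rigidity of energy landscapes]{Rigidity of energy landscapes for two scale chemical kinetic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove that the quasi-potential of a two scale gene network determines its dynamics. The network may have any connected regulatory graph, rational regulation functions and downstream reactions. For almost all rate constants, the germ of the quasi-potential at one stable state fixes the zero set of the large deviation Hamiltonian, and hence the phase portrait, all barrier heights and all optimal transition paths. Uniqueness holds among all two scale processes with rational rates, whatever their hidden states. The reason is that every first order algebraic differential equation satisfied by the quasi-potential follows from its Hamilton-Jacobi equation. For rooted networks of mRNAs and proteins this is true in every order. For the genetic switch we deduce that every polynomial Hamiltonian with the same quasi-potential is a multiple of the WKB Hamiltonian, and that no Langevin or protein-only model with rational coefficients is exact.

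\section{Introduction}

We study the two scale chemical kinetic processes $(z_n,\xi_n)$ with generator
\begin{equation}\label{eq:gen}
\mathcal L_n\psi(z,i)=n\sum_l\lambda_l(z,i)\big[\psi(z+u_l/n,i)-\psi(z,i)\big]+n\sum_{j\ne i}q_{ij}(z)\big[\psi(z,j)-\psi(z,i)\big].
\end{equation}
Here $n$ is the volume, $z_n\in\N^d/n$ lists the concentrations, and $\xi_n\in\{1,\dots,D\}$ is a fast variable. There are finitely many reactions and at least one. Each has a state change vector $u_l\ne0$ and a propensity $\lambda_l\not\equiv0$. We call the process \emph{rational} if every $\lambda_l(\cdot,i)$ and $q_{ij}$, $i\ne j$, is either zero or a rational function that is finite and positive on $\Omega=(0,\infty)^d$, and the generator $Q=(q_{ij})$ is irreducible on $\Omega$. This covers mass action, Michaelis-Menten and integer Hill kinetics.

Li and Lin \cite{LL} established a large deviation principle (LDP) for processes of the form \eqref{eq:gen}, and more general slow-fast systems have been treated since \cite{BDG,KS,Po}. The Hamiltonian $H(z,p)$ is the principal eigenvalue of
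\begin{equation}\label{eq:M}
M(z,p)=Q(z)+\diag_i\Big(\sum_l\lambda_l(z,i)\big(e^{\ip p{u_l}}-1\big)\Big).
\end{equation}
The mean field equation is $\dot z=v(z):=\partial_pH(z,0)$. With $L$ the Legendre-Fenchel transform of $H$, the quasi-potential $V(z,z')$ is the infimum of $\int L(r,\dot r)\,dt$ over the paths in $\Omega$ from $z$ to $z'$ \cite{FW}. An equilibrium $z^*\in\Omega$ is \emph{stable} if all eigenvalues of $\nabla v(z^*)$ have negative real part. The germ $S$ of $V(z^*,\cdot)$ at such a point is the \emph{landscape} at $z^*$. It is analytic, it solves
\begin{equation}\label{eq:HJ}
H(z,\nabla S(z))=0,
\end{equation}
and it is the exponent in the WKB form $e^{-nS}$ of the stationary distribution near $z^*$ (Section \ref{sec:prop}). It is thus what a snapshot of a cell population shows to leading order.

The motivating example is the genetic switch of \cite{ARL,LL,Lv}. A promoter turns on and off at rates $nf(z_2)$ and $ng(z_2)$, where $z_2$ is the protein concentration. The active promoter makes mRNA, with concentration $z_1$, and the mRNA makes protein. The WKB method of \cite{ARL} and the LDP lead to quite different Hamiltonians for this model, which nevertheless give the same $S$. Li and Lin asked how the two are related, and suggested a canonical transformation as a possible explanation. Behind this lie two general questions.
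\begin{enumerate}
\item Question 1. Which Hamiltonians, and more generally which differential equations, are compatible with a given landscape?
\item Question 2. Does the landscape determine the dynamics?
\end{enumerate}

The usual answer to Question 2 is no. Away from equilibrium one needs a flux in addition to the landscape \cite{WXW}, and this is regarded as a basic limit on inference from single cell snapshots \cite{We}. The obstruction is present even for mass action kinetics: all complex balanced systems of full rank with a given equilibrium have the same landscape \cite{ACGW}.

We show that for gene networks with promoter noise the answer is yes for almost all rate constants. The uniqueness is among all rational processes, with no information about their reactions or their fast states. It follows from our answer to Question 1, which is that the landscape satisfies no first order algebraic differential equation beyond the consequences of \eqref{eq:HJ}.

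The closest positive results on Question 2 that we know use the exact stationary law, and competitors from a prescribed structural class. For linear drifts, see Dettling et al.\ \cite{De} and, in particular, Recke and Hansen \cite{RH}, who obtain identifiability from higher cumulants when the noise is not Gaussian. Schwank and Drton \cite{SD1,SD2} treat diffusions whose drift respects a given graph. On Question 1, Newby \cite{Ne} observed that both $\det M$ and an eigenvalue of $M$ can serve as a WKB Hamiltonian, and that the LDP selects the principal eigenvalue; see also \cite{BF}. The link between nonequilibrium potentials and non-integrability goes back to Graham and T\'el \cite{GT}. Our first order result is close in spirit to the theorem of Bernstein and Lunts \cite{BL} that a generic homogeneous polynomial of degree at least four defines a minimal involutive cone. That theorem does not apply here, because the Hamiltonian of a given network is far from a generic polynomial.

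The proof treats the Taylor coefficients of the landscape as functions of the degradation rates $\gamma$. They have poles along hyperplanes $\ip m\gamma=0$. We show that an additional differential equation would allow only few such poles, whereas promoter noise creates many and regulation spreads them through the network. Three older ideas enter: Poincar\'e's use of dense resonances to exclude first integrals \cite{Poi}, the Eisenstein-Hurwitz method of bounding the denominators of a power series solution \cite{Hu}, and the use of poles in a parameter as a test of solvability by Guttmann and Enting \cite{GE}.

Section 2 states the results and applies them to the genetic switch. Section 3 contains the analysis of the poles. Section 4 derives the rigidity theorems from it. Some standard arguments are given in the Appendix.

\section{Main result and its application}

\subsection{Main theorem}

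We consider $N\ge1$ genes and $d\ge2N$ species. For $g\le N$, species $g$ is the mRNA of gene $g$ and species $\bar g=N+g$ is its protein. We write $s=(z_{\bar1},\dots,z_{\bar N})$. The species $j>2N$, if any, are called \emph{derived}; they may be dimers, complexes or modified forms. The fast variable lists the states of the $N$ promoters. A \emph{gene network} is a rational process with the following structure.

\begin{ass}\label{ass}
All rate functions below are finite on the closed orthant, and zero or positive on the open orthant.
\begin{enumerate}
\item Promoter $g$ has at least two states and the generator $Q^g(\kappa_{g1}s_1,\dots,\kappa_{gN}s_N)$, where $Q^g$ is rational and $Q^g(0)$ is irreducible. In state $j$ it produces one mRNA $g$ at rate $\sigma_g\rho^g_j$. The constants $\rho^g_j\ge0$ attain their maximum at exactly one $j$.
\item One protein $\bar g$ is produced at rate $k_gz_g$. Each species $i$ is degraded at rate $\gamma_iz_i$.
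\item There may be finitely many additional channels. The $l$th is a reaction or a transition of the fast variable. Its rate is $c_l$ times a rational function of $z$, which may depend on the fast state.
\item If $d>2N$, the additional channels include mass action reactions $R_1,\dots,R_K$ with rates $c_lz^{y_l}$, where $y_l\ne0$ and $u_l\ge-y_l$. Each derived species $j$ is produced by some $R_l$, that is, $u_{l,j}>0$. Each derived reactant of $R_l$ is produced by some $R_{l'}$ with $l'<l$.
\end{enumerate}
\end{ass}

Let $h_g(t,s)$ be the principal eigenvalue of $Q^g(s)+t\diag(\rho^g)$. The \emph{regulatory graph} has an edge $i\to g$ if $h_g$ depends on $s_i$. This is the case, for instance, if the mean transcription rate $\partial_th_g(0,s)$ does. The graph is \emph{connected} if it is so with the directions ignored. It is \emph{rooted} if all genes can be reached from one of them along directed paths.

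We fix the functions $Q^g$, the constants $\rho^g_j$ and the rational functions in (3). Their coefficients generate a countable field $\Bbbk\subset\R$. The vector of positive rate constants $\theta=(\gamma,k,\sigma,\kappa,c)$ is \emph{generic} if its entries are algebraically independent over $\Bbbk$. The other $\theta$ lie in countably many algebraic hypersurfaces, so Lebesgue almost every $\theta$ is generic.

\begin{thm}\label{thm:main}
Consider a gene network with a connected regulatory graph and generic $\theta$. Let $S$ be its landscape at a stable equilibrium $z^*$. Suppose that a second rational process, with arbitrary reactions, fast states and rate constants, has the same landscape at $z^*$. Mark its data by primes.
\begin{enumerate}
\item $H'$ and $H$ have the same sign at every point of $\Omega\times\R^d$. Consequently $v'(z)$ is a positive multiple of $v(z)$ for every $z\in\Omega$, $V'=V$ on $\Omega\times\Omega$, and the two processes have the same minimum action curves.
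\item If both processes are gene networks without additional channels, then $H'=CH$ for a constant $C>0$. Thus the degradation rates, the translation rates and the functions $h_g(\sigma_gt,\kappa_{g1}s_1,\dots,\kappa_{gN}s_N)$ agree up to the unit of time, and the directed regulatory graphs coincide.
\item Given a bound on $D'$, on the $|u'_l|$, and on the number and degrees of the rates of the second process, it suffices that the two landscapes agree at $z^*$ to a finite order. The order depends only on the bound, the first process and $z^*$.
\end{enumerate}
\end{thm}

Part (1) cannot be improved to $H'=CH$, since multiplying all rates by a positive rational function of $z$ preserves $V$. Without additional channels, connectedness is also necessary. Indeed, for a disconnected graph, doubling all rates in one component preserves $S$ and changes the orbits of $v$. The theorem concerns exact data. We prove no stability estimate, and we do not determine the exceptional set of $\theta$.

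Theorem \ref{thm:main} follows from the answer to Question 1. An \emph{algebraic differential equation of order at most $r$} for a function $W(z)$ is a relation
$$P\big(z,\ e^{\partial_1W},\dots,e^{\partial_dW},\ (\partial^\alpha W)_{|\alpha|\le r}\big)=0,$$
where $P$ is a nonzero complex polynomial. After clearing denominators, $\det M(z,\nabla W)=0$ is of this type.

\begin{thm}\label{thm:ade}
Let $S$ be the landscape at a stable equilibrium of a gene network with generic $\theta$. Assume that
\begin{itemize}
\item[(a)] the regulatory graph is connected and $r=1$, or
\item[(b)] the regulatory graph is rooted, $d=2N$, and $r\ge1$ is arbitrary.
\end{itemize}
Then every algebraic differential equation of order at most $r$ satisfied by $S$ is satisfied by every smooth solution of $H(z,\nabla W)=0$ on every open subset of $\Omega$.
\end{thm}

This rests in turn on a statement about marginals. For a nonempty set $J\subset\{1,\dots,N\}$ of mRNAs, let $S_J$ be the minimum of $S$ over the coordinates $z_g$, $g\in J$, near $z^*$.

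\begin{thm}\label{thm:marg}
Under the hypotheses of Theorem \ref{thm:ade}, $S_J$ satisfies no algebraic differential equation of order at most $r$.
\end{thm}

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{thm:main} on the gene network, $S$ solves no nontrivial polynomial equation $P(z,\nabla S)=0$. In particular it is not the quasi-potential of a diffusion with rational drift and diffusion matrix. Moreover $S_J$ is not the landscape of any rational process.
\end{cor}

\subsection{Application to the genetic switching model}

Let $f,g$ be rational functions that are finite and positive on $[0,\infty)$. In the normalization of \cite{LL},
$$M=\begin{pmatrix}A-f&f\\ g&A+B-g\end{pmatrix},\qquad B=b^{-1}(e^{p_1}-1),$$
$$A=\gamma z_1(e^{-p_1}-1)+\gamma bz_1(e^{p_2}-1)+z_2(e^{-p_2}-1),$$
where $b$ and $\gamma$ are positive numbers. The WKB Hamiltonian of \cite{ARL} is $\tilde H=A+g^{-1}(A+B)(f-A)$. The eigenvalues of $M$ are $H$ and $H-R$, with $R=\sqrt{(B+f-g)^2+4fg}$. In line with \cite{Ne}, we get
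\begin{equation}\label{eq:fact}
\tilde H=-g^{-1}\det M=g^{-1}(R-H)H .
\end{equation}
So on $\{H=0\}$ the two Hamiltonian flows differ by the time change $R/g$.

\begin{pro}
For all $b,\gamma>0$, there is no symplectic diffeomorphism $T$ of $\Omega\times\R^2$ with $\tilde H=H\circ T$.
\end{pro}

\begin{proof}
The equilibria correspond to the roots of $z_2=f/(f+g)$, so they form a finite nonempty set. Since $H$ is strictly convex in $p$, its critical points at level zero are the points $(z^*,0)$ with $v(z^*)=0$. Choose the one at which the linearized flow of $H$ has the largest spectral radius. This radius is positive, because $\nabla v$ has trace $-\gamma-1$. By \eqref{eq:fact} the point is critical for $\tilde H$ at level zero, with a spectral radius larger by the factor $1+f/g$. Its image under $T$ would contradict the choice.
\end{proof}

Now let the switching rates be $\omega f(\kappa z_2)$ and $\omega g(\kappa z_2)$. Take the gene network with $N=1$, $\rho=(0,1)$ and promoter rates $f,g$. Measure time in units of $1/\gamma_2$ and concentration in units of $\sigma_1k_1/(\gamma_1\gamma_2)$. This gives the present model with
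$$\gamma=\gamma_1/\gamma_2,\qquad b=k_1/\gamma_1,\qquad\omega=1/(\sigma_1b),\qquad\kappa=\kappa_{11}\sigma_1b/\gamma_2 .$$
Hence our theorems apply, in every order, for almost every $(b,\gamma,\omega,\kappa)$. They have three consequences.

First, the landscape near one stable state determines $b$, $\gamma$ and both switching rate functions. Indeed, the principal eigenvalue $h(t)$ of a two state promoter with rates $f,g$ satisfies $h(t)\to-f$ as $t\to-\infty$ and $h(t)-t\to-g$ as $t\to+\infty$. So the fluctuations around the off state determine the on state and the barrier for the return transition.

Second, every Hamiltonian that is polynomial in $z,p,e^{\pm p}$ and vanishes at $p=\nabla S$ is a multiple of $\tilde H$ in $\C(z_2,p,e^p)[z_1]$. It vanishes on $\{H=0\}$ by \eqref{eq:dense} below. And $\tilde H$ is an irreducible quadratic in $z_1$, because $R^2$, as a polynomial in $e^{p_1}$, has distinct roots.

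Third, the protein landscape $\min_{z_1}S$ satisfies no algebraic differential equation of any order. In particular it cannot be expressed by algebraic functions, exponentials and quadratures.

\subsection{Some properties of the Hamiltonian and the landscape}\label{sec:prop}

The next two statements are of a standard kind (cf.\ \cite{DD,FW}) and are proved in the Appendix. The second serves only to interpret the results.

\begin{lem}\label{lem:basic}
For a rational process, $H$ is analytic, $H(z,0)=0$, and $H(z,\cdot)$ is convex and nonconstant. Suppose that the $u_l$ positively span $\R^d$, as they do for a gene network. Then $H(z,\cdot)$ is superlinear and has a positive definite Hessian. Every landscape is then analytic, solves \eqref{eq:HJ}, and has a nondegenerate minimum at $z^*$.
\end{lem}

\begin{pro}\label{pro:wkb}
Let $z^*$ be a stable equilibrium of a gene network, and let $U=\{S<a\}$ with $a>0$ small. Let $\pi_n$ be stationary distributions with $\pi_n(z_n\in U)>0$. Then for $z\in U$, with either the upper or the lower limit in $n$,
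$$\lim_{\epsilon\to0}\lim_{n\to\infty}\frac1n\log\pi_n\big(|z_n-z|<\epsilon\ \big|\ z_n\in U\big)=-S(z).$$
\end{pro}

\section{Proof of Theorem \ref{thm:marg}}

We work with the Legendre transform $\Phi$ of $S$, which satisfies
\begin{equation}\label{eq:Phi}
H(\nabla\Phi(p),p)=0,\qquad\Phi(0)=0,\qquad\nabla\Phi(0)=z^*.
\end{equation}
First we solve \eqref{eq:Phi} formally, with the rate constants as indeterminates. Next we locate many poles of the solution. Then we show that a differential equation is incompatible with them. Finally we return to real rate constants. Throughout, $\nabla$ and $\partial_i$ denote derivatives in $p$, $x_i=e^{p_i}-1$, and $e_i$ is the $i$th unit vector.

\subsection{The formal solution}

Expand $h_g(t,s)=\sum_\alpha h_{g,\alpha}(t)s^\alpha$. Each $h_{g,\alpha}$ is analytic on $\R$ and vanishes at $0$, and its Taylor coefficients there lie in $\Bbbk$. There is an edge $i\to g$ exactly when $h_{g,\alpha}\ne0$ for some $\alpha$ with $\alpha_i>0$. Promoter noise enters the proof only through the following lemma.

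\begin{lem}\label{lem:h}
Neither $h_{g,0}$ nor any nonzero $h_{g,\alpha}$ is a polynomial.
\end{lem}

\begin{proof}
Let $\rho^*=\max_j\rho^g_j$, a simple eigenvalue of $\diag(\rho^g)$. The nearby eigenvalue $\mu(\epsilon,s)$ of $\diag(\rho^g)+\epsilon Q^g(s)$ is analytic at $(0,0)$, and $\mu(0,s)=\rho^*$. For large $t$ we have $h_g(t,s)=t\mu(1/t,s)$. So $h_{g,0}(t)-\rho^*t$ and the $h_{g,\alpha}(t)$ with $\alpha\ne0$ stay bounded as $t\to+\infty$. They vanish at $0$, so each is either zero or not a polynomial. The first is not zero, because $h_{g,0}'(0)$ is the stationary mean of $\rho^g$, which lies in $(0,\rho^*)$.
\end{proof}

Put $F=\Bbbk(\gamma,k,\sigma)$ and $\tau=(\kappa,c)$. Degradation and translation add a multiple of the identity to $M$. Hence \eqref{eq:Phi} reads
\begin{equation}\label{eq:formal}
E\Phi=G(p,\tau,\nabla\Phi),\qquad E=\sum_{i=1}^d\gamma_ix_i\frac\partial{\partial x_i}-\sum_{g=1}^Nk_g(1+x_g)x_{\bar g}\frac\partial{\partial x_g},
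\end{equation}
where $G(p,\tau,z)$ is the principal eigenvalue of the rest of $M$. At $p=\tau=0$ that matrix is a constant irreducible generator. So $G$ is a power series in $(p,\tau)$ over $\Bbbk[\sigma,z,1/\chi(z)]$, where $\chi$ is the product of the denominators of the additional rates. Moreover
\begin{equation}\label{eq:G}
G|_{p=0}=0,\qquad G|_{c=0}=\sum_{g,\alpha}h_{g,\alpha}(\sigma_gx_g)\prod_{i=1}^N(\kappa_{gi}s_i)^{\alpha_i}.
\end{equation}
In particular, every term of $G$ that depends on $z$ is divisible by some product $p_i\tau_l$.

Define coordinates $w$ by $x_i=w_i$ for $i>N$ and
\begin{equation}\label{eq:w}
x_g=w_ge^{-k_gw_{\bar g}/\gamma_{\bar g}}+\phi_g(w_{\bar g}),\qquad\phi_g(t)=\sum_{j\ge1}\frac{(k_gt)^j}{\prod_{i=1}^j(\gamma_g-i\gamma_{\bar g})}.
\end{equation}
Since $\gamma_{\bar g}t\phi_g'=\gamma_g\phi_g-k_g(1+\phi_g)t$, the chain rule gives
$$E=\sum_i\gamma_iw_i\frac\partial{\partial w_i},\qquad Ew^m=\ip m\gamma w^m .$$
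Let $\varphi_g=k_g/(\gamma_g-\gamma_{\bar g})$. The values at the origin of the vector fields $\partial_g$ and $\partial_{\bar g}$ are
\begin{equation}\label{eq:d0}
\partial^0_g=\frac\partial{\partial w_g},\qquad\partial^0_{\bar g}=\frac\partial{\partial w_{\bar g}}-\varphi_g\frac\partial{\partial w_g}.
\end{equation}

The operator $E$ is invertible on the series in $F[[w,\tau]]=F[[p,\tau]]$ that vanish at $w=0$. At $\tau=0$, equation \eqref{eq:formal} therefore has the solution
$$\Phi^0=\sum_g\Phi^0_g,\qquad\Phi_g^0=E^{-1}h_{g,0}(\sigma_gx_g).$$
The point $z^0=\nabla\Phi^0(0)$ has the entries $z^0_g=\sigma_gh_{g,0}'(0)/\gamma_g$, $z^0_{\bar g}=k_gz_g^0/\gamma_{\bar g}$, and $z_j^0=0$ for $j>2N$. It lies in the closed orthant for positive parameters, so $\chi(z^0)\ne0$. Solving order by order in $\tau$, we get a unique solution $\hat\Phi\in F[[w,\tau]]$ of \eqref{eq:formal} that vanishes at $w=0$.

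For a set $\Gamma$ of genes, let $G_\Gamma$ be the sum of the terms in \eqref{eq:G} with $g\in\Gamma$ and $\supp\alpha\subset\Gamma$. Let $\Phi_\Gamma$ be the solution with $G_\Gamma$ in place of $G$. If we set $c=0$, and $\kappa_{gi}=0$ unless $g,i\in\Gamma$, then $\hat\Phi$ becomes $\Phi_\Gamma+\sum_{g\notin\Gamma}\Phi^0_g$. So every term of $\Phi_\Gamma$ is a term of $\hat\Phi$.

\subsection{Poles}

Let $m\in\N^d$ be primitive, that is, with coprime entries, and let $|m|=\sum m_i\ge2$. Denote by $\mathcal O_m\subset F$ the discrete valuation ring of the functions with no pole along $\ip m\gamma=0$. We call its elements \emph{regular at $m$}. The elements $\gamma_i,k_g,\sigma_g$ and $\gamma_g-i\gamma_{\bar g}$ are units. Hence the substitution \eqref{eq:w} and its inverse have regular coefficients.

By \emph{degree} we mean the total degree in $(w,\tau)$. A series has a \emph{pole at $m$ in degree $\ell$} if one of its coefficients of degree $\ell$ is not regular. Take the first such $\ell$, multiply the part of degree $\ell$ by the least power of $\ip m\gamma$ that makes it regular, and reduce modulo $\ip m\gamma$. The resulting nonzero polynomial is the \emph{polar form}.

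A set $\mathcal M$ of such vectors is a \emph{polar set} of a series if, for some constant $C$, the series has a pole at each $m\in\mathcal M$ in a degree at most $|m|+C$. A set $\Gamma$ of genes is \emph{full} if $\Phi_\Gamma$ has a polar set that is dense in the space spanned by $e_g,e_{\bar g}$, $g\in\Gamma$. Here and below, dense means Zariski dense.

\begin{lem}\label{lem:polar}
Let $\Psi$ be one of $\hat\Phi,\Phi_\Gamma,\Phi^0,\Phi^0_g$, and let $\mathcal M$ be a polar set of $\Psi$. For all but finitely many $m\in\mathcal M$ the following hold.
\begin{enumerate}
\item The first pole has a degree $\ell$ with $|m|\le\ell<2|m|$, and the polar form is $\vartheta(\tau)w^m$ for a polynomial $\vartheta\ne0$.
\item Let $y\in\N^d$, with $\partial_i\Psi(0)\ne0$ whenever $y_i>0$. Let $g$ be a gene with $m_gm_{\bar g}>0$ and $(y_g,y_{\bar g})\ne0$. Then $(\nabla\Psi)^y$ has its first pole in degree $\ell-1$, with the polar form
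\begin{equation}\label{eq:pf}
(z^0)^y\,\vartheta(\tau)\sum_{i:\,y_i>0}\frac{y_i}{z_i^0}\,\partial_i^0w^m .
\end{equation}
If $y_{\bar g}>0$, it contains $w^{m-e_{\bar g}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Discard the finitely many $m$ for which $\chi(z^0)$ is not a unit or $|m|\le C$. By the remark after \eqref{eq:G}, the right hand side of the equation for $\Psi$ involves, in degree $\ell$, only terms of $\Psi$ of lower degree. So $E\Psi$ is regular in degree $\ell$. Only monomials $w^{m'}\tau^\beta$ with $m'$ a positive multiple of $m$ can then have a pole. As $\ell<2|m|$, this proves (1).

For (2), $\nabla\Psi$ is regular below degree $\ell-1$, and the $z^0_i$ that occur are units. The product rule gives \eqref{eq:pf}, provided this expression is nonzero. By \eqref{eq:d0} it contains $w^{m-e_{\bar g}}$ if $y_{\bar g}>0$, and $w^{m-e_g}$ otherwise.
\end{proof}

\begin{lem}[One gene]\label{lem:one}
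Write $(a,b)$ for the exponent of $w_g^aw_{\bar g}^b$.
\begin{enumerate}
\item $\Phi^0_g$ has a dense polar set. In particular $\{g\}$ is full.
\item Let $0\ne f\in\Bbbk[[t]]$ and $j\ge0$. If $j=0$, assume that $f$ is not a polynomial. Then the primitive exponents that occur in $f(\sigma_gx_g)(\partial_{\bar g}\Phi^0_g)^j$ are dense in the plane.
\end{enumerate}
\end{lem}

\begin{proof}
A set of pairs is dense if, for infinitely many $a$, it contains infinitely many $(a,b)$. Let $f=\sum f_at^a$, and take $a\ge1$ with $f_a\ne0$. By \eqref{eq:w}, the coefficient of $w_g^aw_{\bar g}^b$ in $f(\sigma_gx_g)$ is a polynomial in $\sigma_g$ with regular coefficients. Its lowest term is
$$f_a\sigma_g^a\,(-ak_g/\gamma_{\bar g})^b/b!\,.$$
So it is a unit of every $\mathcal O_m$. This proves (2) for $j=0$. Now take $f=h_{g,0}$ and divide by $a\gamma_g+b\gamma_{\bar g}$. We see that $\Phi^0_g$ has a pole in degree $a+b$ at every primitive $(a,b)$ such that $b\ge1$ and $t^a$ occurs in $h_{g,0}$. By Lemma \ref{lem:h} this proves (1).

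Let $j\ge1$, and let $o$ be the order of $f$ at $0$. By Lemma \ref{lem:polar}, at all but finitely many of these $(a,b)$ the series in (2) has the polar form
$$(w_g+\varphi_gw_{\bar g})^o\,\partial^0_{\bar g}(w_g^aw_{\bar g}^b),$$
up to a unit. Hence the exponent $(a-1,b+o)$ occurs in it. For $a\ge2$ there are infinitely many $b$ with $b\equiv1\pmod a$ and $b+o\equiv1\pmod{a-1}$. For these, both pairs are primitive.
\end{proof}

The central step is that fullness propagates along the edges.

\begin{pro}\label{pro:grow}
If $\Gamma$ is full and there is an edge from $\Gamma$ to a gene $g\notin\Gamma$, then $\Gamma\cup\{g\}$ is contained in a full set.
\end{pro}

\begin{proof}
Among the $\alpha$ with $h_{g,\alpha}\ne0$ and $\supp\alpha\cap\Gamma\ne\emptyset$, choose one with $|\alpha|$ minimal. Put $\Gamma'=(\{g\}\cup\supp\alpha)\setminus\Gamma$. We show that $\Gamma\cup\Gamma'$ is full.

\emph{Step 1: a linear equation.} In $\Phi_{\Gamma\cup\Gamma'}$, keep the $\kappa_{ii'}$ with $i,i'\in\Gamma$ and the variables $t_i:=\kappa_{gi}$ with $i\in\supp\alpha$. Set the other $\kappa$'s to zero, and call the result $\Psi$. Let $\bar\Psi$ be $\Psi$ with $t_i=0$ for $i\in\Gamma$. The terms by which their equations differ have order $|\alpha|$ in $t$, by minimality. The linearization of either equation at $t=0$ is $E-Y$, where
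$$Y=\sum_{i\in\Gamma}\frac{\partial G_\Gamma}{\partial z_{\bar\imath}}(p,\tau,\nabla\Phi_\Gamma)\,\partial_{\bar\imath}.$$
The operator $Y$ raises the degree, so $E-Y$ is injective on the series that vanish at $w=0$. Hence $\Psi-\bar\Psi$ has order at least $|\alpha|$ in $t$. The coefficient $\Psi_\alpha$ of $t^\alpha$ in $\Psi$ then solves
$$(E-Y)\Psi_\alpha=AB,\qquad A=\prod_{i\in\Gamma}(\partial_{\bar\imath}\Phi_\Gamma)^{\alpha_i},\qquad B=h_{g,\alpha}(\sigma_gx_g)\prod_{i\in\Gamma'}(\partial_{\bar\imath}\Phi^0_i)^{\alpha_i}.$$
Here $A$ and $Y$ involve only the variables and parameters of $\Gamma$, and $B=\sum_{\mu\ne0}B_\mu w^\mu$ only those of $\Gamma'$. With a new indeterminate $\zeta$, put $U(\zeta)=(E-Y+\zeta)^{-1}A$. Then
\begin{equation}\label{eq:res}
\Psi_\alpha=\sum_\mu B_\mu w^\mu\,U(\ip\mu\gamma).
\end{equation}
The series $B$ is a product of one factor for each gene of $\Gamma'$. By Lemmas \ref{lem:h} and \ref{lem:one}(2), the primitive $\mu$ with $B_\mu\ne0$ are dense in the space of $\Gamma'$.

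\emph{Step 2: poles of $U$.} Fix $i\in\Gamma$ with $\alpha_i>0$. Take a dense polar set of $\Phi_\Gamma$. Remove the vectors with a zero entry on $\Gamma$ and the exceptions of Lemma \ref{lem:polar}; the rest is still dense. For $m$ in this set, let $\ell$ be the degree of the first pole, and put
$$m'=m-e_{\bar\imath},\qquad\zeta_0=-\ip{m'}\gamma .$$
We claim that some coefficient of $U$ of degree at most $\ell-1$ has a pole at $\zeta=\zeta_0$.

Suppose not. Let $\mathcal O$ be the localization of $\mathcal O_m[\zeta]$ at the maximal ideal $(\ip m\gamma,\zeta-\zeta_0)$. It is a unique factorization domain. For $m''\in\N^d$, the element $\zeta+\ip{m''}\gamma$ is a unit of $\mathcal O$ unless $m''-m'\in\mathbb Zm$. If $|m''|\le\ell-1<2|m|-1$, the latter forces $m''=m'$. Now use the recursion
$$(E+\zeta)U=A+YU.$$
The series $A$ is regular below degree $\ell-1$, and the coefficients of $Y$ are regular up to degree $\ell$. By induction, each coefficient of $U$ of degree below $\ell-1$ is an element of $\mathcal O$ divided by a unit or by $\zeta-\zeta_0$. Having no pole at $\zeta_0$, it lies in $\mathcal O$.

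By Lemma \ref{lem:polar}(2), some monomial $w^{m'}\tau^\beta$ of degree $\ell-1$ has a coefficient $A_*\notin\mathcal O_m$ in $A$. Its coefficient $U_*$ in $U$ satisfies $(\zeta-\zeta_0)U_*\in A_*+\mathcal O$. Putting $\zeta=\zeta_0$ gives $A_*\in\mathcal O_m$. This contradiction proves the claim.

\emph{Step 3.} Let $\mu$ be primitive with $B_\mu\ne0$. Then $m'+\mu$ is primitive. The element $B_\mu$ is a unit of $\mathcal O_{m'+\mu}$, since it involves only parameters of $\Gamma'$ and $m'\ne0$. The element $\ip\mu\gamma$ is transcendental over the parameters of $\Gamma$. So by the claim and \eqref{eq:res}, $\Phi_{\Gamma\cup\Gamma'}$ has a pole at $m'+\mu$ in a degree at most
$$\ell-1+|\mu|+|\alpha|\le|m'+\mu|+C+|\alpha| .$$
The vectors $m'+\mu$ form a product of two dense sets, which is dense.
\end{proof}

\begin{lem}[Derived species]\label{lem:der}
Let $j>2N$. Then $\partial_j\hat\Phi|_{p=0}\ne0$. Moreover $\hat\Phi$ has an infinite polar set of vectors $\mu+e_j$, with $\mu$ supported on the first $2N$ coordinates.
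\end{lem}

\begin{proof}
Set all entries of $\tau$ to zero except $c_1,\dots,c_K$. Let $\Phi^l$ be the solution with $c_{l+1}=\dots=c_K=0$ as well. It involves no variable or parameter of a derived species that is not produced by $R_1,\dots,R_l$. Order the monomials in $c$ by the exponent of $c_K$, then by that of $c_{K-1}$, and so on. For a series $f\ne0$, let $f^\circ\in F[[w]]$ be the coefficient of its smallest monomial. Write $f|$ for the restriction to $p_{2N+1}=\dots=p_d=0$.

We show by induction on $l$ that $\partial_j\Phi^l\ne0$ if $j$ is first produced by $R_l$, and we compute $Z_j=(\partial_j\Phi^l)^\circ$. This leading coefficient does not change when later reactions are added. For $i\le2N$ put $Z_i=\partial_i\Phi^0$. The coefficient $\Psi$ of $c_l$ in $\Phi^l$ solves
$$(E+O(c))\Psi=(e^{\ip p{u_l}}-1)(\nabla\Phi^{l-1})^{y_l},\qquad\text{so}\qquad E\Psi^\circ=(e^{\ip p{u_l}}-1)Z^{y_l}.$$
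The series $Z^{y_l}$ involves neither $p_j$ nor $\gamma_j$. Taking the coefficient of $w_j$, we get
\begin{equation}\label{eq:Zj}
(\partial_j\Psi^\circ)|=(E+\gamma_j)^{-1}A_j,\qquad A_j=u_{l,j}\big(e^{\ip p{u_l}}Z^{y_l}\big)\big| .
\end{equation}
Put $\gamma_i=\zeta$ for all $i>2N$, and expand each coefficient at $\zeta=\infty$. Since $(E+\zeta)^{-1}=\zeta^{-1}+O(\zeta^{-2})$, the induction gives
\begin{equation}\label{eq:Aj}
A_j=\zeta^{-a}\big(C_je^{\ip pu}(\nabla\Phi^0)^y+O(\zeta^{-1})\big).
\end{equation}
Here $a\in\N$, $C_j>0$, and $u$ and $y\ne0$ are supported on the first $2N$ coordinates. Thus $A_j(0)\ne0$. Hence $Z_j=\partial_j\Psi^\circ$ and $Z_j(0)\ne0$. This closes the induction and proves the first assertion.

By Lemmas \ref{lem:one}(1) and \ref{lem:polar}(2), the series $e^{\ip pu}(\nabla\Phi^0)^y$ has first poles in arbitrarily high degrees. So it has infinitely many terms, and by \eqref{eq:Aj} so has $A_j$. A nonzero coefficient of $w^\mu$ in $A_j$, with $\mu\ne0$, is a unit at $\mu+e_j$, because it does not involve $\gamma_j$. By \eqref{eq:Zj}, the coefficient of $w^{\mu+e_j}$ in $\Psi^\circ$ has a pole there. These terms appear in $\hat\Phi$ multiplied by one fixed monomial in $c$.
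\end{proof}

\subsection{Differential equations restrict the poles}

Let $\hat\Phi_J$ be the restriction of $\hat\Phi$ to $p_g=0$, $g\in J$. On this subspace we use the coordinates $t=(w_i)_{i\notin J}$, and \eqref{eq:w} gives $w_g=-\varphi_gw_{\bar g}+\cdots$ for $g\in J$. Let $\pi$ be the linear map on exponents that, for each $g\in J$, adds $m_g$ to $m_{\bar g}$ and deletes $m_g$. If $\hat\Phi$ has the polar form $\vartheta(\tau)w^m$, then $\hat\Phi_J$ has its first pole in the same degree, with the polar form $\vartheta(\tau)t^{\pi m}$ up to a unit.

Let $\mathcal A\subset F[[t,\tau]]$ be the ring of the series that have a pole at only finitely many $m$. It contains $\theta$ and the remaining $p_i$ and $e^{p_i}$.

\begin{lem}\label{lem:eis}
Suppose that the derivatives $\partial^\alpha\hat\Phi_J$, $|\alpha|\le r$, satisfy a nontrivial polynomial relation over $\mathcal A$. Then there is a nonzero polynomial $q$ over $F$, of degree at most $r$, such that for every polar set $\mathcal M$ of $\hat\Phi$,
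\begin{equation}\label{eq:q}
q(\pi m)\in\ip m\gamma\,\mathcal O_m\qquad\text{for all but finitely many }m\in\mathcal M .
\end{equation}
\end{lem}

\begin{proof}
The derivatives in $p$ and in $t$ are related by an invertible linear substitution over $\mathcal A$. So we may take a relation $P[\hat\Phi_J]=0$ among the derivatives in $t$, and we choose it of minimal total degree. By minimality, its linearization
$$\mathcal D=\sum_{|\alpha|\le r}a_\alpha(t,\tau)\,\partial_t^\alpha$$
at $\hat\Phi_J$ is not zero. Let $\delta=\min_\alpha(\operatorname{ord}a_\alpha-|\alpha|)$, and let $\mathcal D_0\ne0$ be the part of $\mathcal D$ that shifts the degree by exactly $\delta$. It has finitely many terms.

Take $m\in\mathcal M$ as in Lemma \ref{lem:polar}(1). After discarding finitely many $m$, we may assume that $P$ and $\mathcal D_0$ are regular at $m$ and that $\ell>\delta+2r$. Write $\hat\Phi_J=\Psi_<+\Psi_\ell+\cdots$, where $\Psi_<$ collects the degrees below $\ell$ and $\Psi_\ell$ has degree $\ell$. Expand $P[\Psi_<]$ around $\hat\Phi_J$. The nonlinear terms have degree at least $2(\ell-r)>\ell+\delta$. So the part of $P[\Psi_<]$ of degree $\ell+\delta$ is $-\mathcal D_0\Psi_\ell$.

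But $P[\Psi_<]$ is regular. Hence the reduction of $\mathcal D_0$ annihilates the polar form $\vartheta(\tau)t^{\pi m}$, and therefore $t^{\pi m}$. Now write
$$\mathcal D_0t^\nu=\sum_{\beta,\beta'}q_{\beta\beta'}(\nu)\,t^{\nu+\beta}\tau^{\beta'},$$
where $\beta$ may have negative entries. Each $q_{\beta\beta'}$ is a combination of falling factorials in $\nu$ of degree at most $r$. These are linearly independent, so some $q_{\beta\beta'}$ is nonzero. It satisfies \eqref{eq:q}.
\end{proof}

\begin{pro}\label{pro:formal}
Under (a) or (b) of Theorem \ref{thm:ade}, the derivatives $\partial^\alpha\hat\Phi_J$, $|\alpha|\le r$, are algebraically independent over $\mathcal A$.
\end{pro}

\begin{proof}
Suppose not, and take $q$ from Lemma \ref{lem:eis}. After clearing denominators, $\tilde q(m)=q(\pi m)$ is a nonzero polynomial in $m,\gamma,k,\sigma$. Fix $g\in J$. Then
\begin{equation}\label{eq:inv}
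\tilde q\text{ is invariant under translation along }e_g-e_{\bar g},\qquad\ip{e_g-e_{\bar g}}\gamma\ne0 .
\end{equation}

Let $\Gamma$ be full, and restrict $m$ to the space of $\Gamma$. Choose a coordinate $i$ of this space and substitute $\gamma_i=-\sum_{j\ne i}m_j\gamma_j/m_i$ in $\tilde q$. By \eqref{eq:q} the result vanishes for a dense set of $m$, and hence identically. So the restriction of $\tilde q$ to the space of $\Gamma$ is divisible by the irreducible polynomial $\ip m\gamma$.

In case (b), start from a root and apply Lemma \ref{lem:one}(1) and Proposition \ref{pro:grow} repeatedly. This shows that the set of all genes is full. So $\tilde q$ vanishes on the hyperplane $\ip m\gamma=0$ of $F^d$. By \eqref{eq:inv}, $\tilde q=0$, a contradiction.

In case (a), $\tilde q$ is affine in $m$. On the space of a full set $\Gamma$ it thus equals $C_\Gamma\ip m\gamma$ with $C_\Gamma\in F$. Full sets that share a gene have the same constant. Every gene and every edge lies in a full set, by Lemma \ref{lem:one} and Proposition \ref{pro:grow}. Since the graph is connected, there is a single constant, and it is zero by \eqref{eq:inv}. Hence $\tilde q=\sum_{j>2N}a_jm_j$. By Lemma \ref{lem:der} and \eqref{eq:q}, each $a_j$ is divisible by infinitely many distinct linear forms. So $\tilde q=0$ again.
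\end{proof}

\subsection{Return to real rate constants}

Let $\theta$ be generic, and identify it with the vector of indeterminates. Write $\theta=(\gamma,\theta')$. The drift has the form
$$v_i(z)=v_i^+(z,\theta')-\gamma_iz_i,$$
with $v_i^+$ rational over $\Bbbk$. Let $z^*\in\Omega$ be any equilibrium. Then $\gamma_i=v^+_i(z^*,\theta')/z_i^*$, so the field $\mathbb K=\Bbbk(z^*,\theta')$ contains $\theta$. The vectors $(z^*,\theta')$ and $\theta$ have the same length. Hence the entries of $(z^*,\theta')$ are algebraically independent over $\Bbbk$, and $\mathbb K$ is algebraic over $\Bbbk(\theta)$. In particular there are at most countably many equilibria.

The same reasoning applies to $\hat z=\nabla\hat\Phi|_{p=0}\in F[[\tau]]^d$. It solves $v(\hat z)=0$, which is the part of \eqref{eq:formal} linear in $p$. Its entries are nonzero, by the formula for $z^0$ and Lemma \ref{lem:der}. We obtain a field isomorphism
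$$\iota:\mathbb K\to\Bbbk(\hat z,\theta'),\qquad\iota(z^*)=\hat z,\qquad\iota|_{\Bbbk(\theta)}=\mathrm{id}.$$

Now let $z^*$ be stable. The function $\Delta=\det M$ is rational over $\Bbbk$ in $(z,e^p,\theta)$. Near $(z^*,0)$ it is $H$ times a nonvanishing analytic function. Write $\Phi=\ip{z^*}p+\sum_{j\ge2}\Phi_{(j)}$ in homogeneous parts. In degree $j$, the equation $\Delta(\nabla\Phi,p)=0$ expresses
$$\ip p{\nabla v(z^*)\,\nabla\Phi_{(j)}}$$
through the lower parts and the Taylor coefficients of $\Delta$ at $(z^*,0)$, which lie in $\mathbb K$. Here $\nabla v$ is the Jacobian in $z$. The eigenvalues of this operator on $\Phi_{(j)}$ are sums of $j$ eigenvalues of $\nabla v(z^*)$, so it is invertible. Thus $\Phi\in\mathbb K[[p]]$. The series $\hat\Phi$ solves the image of this recursion under $\iota$, and so
$$\iota(\Phi)=\hat\Phi .$$

Let $\Phi_J$ be the restriction of $\Phi$ to $p_g=0$, $g\in J$, and let $p'$ denote the remaining momenta. We claim that
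\begin{equation}\label{eq:indep}
p',\quad e^{p'},\quad\partial^\alpha\Phi_J\ \ (|\alpha|\le r)\qquad\text{are algebraically independent over }\C .
\end{equation}
A relation over $\C$ is a linear dependence among finitely many series with coefficients in $\mathbb K$. It therefore yields a relation over $\mathbb K$, and then one over $\Bbbk[\theta]$, since $\mathbb K$ is algebraic over $\Bbbk(\theta)$. Apply $\iota$. As $p'$ and $e^{p'}$ are algebraically independent, we get a nontrivial relation among the $\partial^\alpha\hat\Phi_J$ over $\mathcal A$. This contradicts Proposition \ref{pro:formal} and proves \eqref{eq:indep}.

Finally, $\Phi_J$ is the Legendre transform of $S_J(z')$. Under $p'=\nabla_{z'}S_J$ we have $z'=\nabla\Phi_J$ and $S_J+\Phi_J=\ip{z'}{p'}$, and the two Hessians are inverse to each other. By the chain rule, $z'$, $e^{\nabla_{z'}S_J}$ and the derivatives of $S_J$ up to order $r$ generate the same field as the functions in \eqref{eq:indep}. The two lists have the same length. So the first list is algebraically independent too, which is Theorem \ref{thm:marg}.\qed

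\section{Proof of Theorems \ref{thm:ade} and \ref{thm:main}}

Put $\Sigma=\{(z,p):H(z,p)=0,\ v(z)\ne0\}$. If $v(z)\ne0$, then $H(z,\cdot)$ takes negative values. By Lemma \ref{lem:basic}, the fibre $\Sigma_z$ is then the boundary of a compact convex body, and $\partial_pH\ne0$ on it. The equilibria form a closed countable subset of $\Omega$, and $d\ge2$. So $\Sigma$ is a connected analytic manifold. Near $\Sigma$, the function $\Delta=\det M$ is $H$ times a nonvanishing analytic function.

\begin{proof}[Proof of Theorem \ref{thm:ade}]
Let $n_r$ be the number of $\alpha\in\N^d$ with $\alpha_1=0$ and $|\alpha|\le r$. The $2d+n_r$ functions
\begin{equation}\label{eq:list}
p,\quad e^p,\quad\partial^\alpha\Phi\quad(\alpha_1=0,\ |\alpha|\le r)
\end{equation}
are algebraically independent. To see this, view a relation as a polynomial in the $\partial^\alpha\Phi$, and expand its coefficients in powers of $p_1$. Divide by the lowest power that occurs and set $p_1=0$. The result contradicts \eqref{eq:indep} for $J=\{1\}$. By the Legendre transform, the algebra $\mathcal B_S$ generated by $z$, $e^{\nabla S}$ and the $\partial^\alpha S$, $|\alpha|\le r$, thus has transcendence degree at least $2d+n_r$.

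Let $\mathcal E$ be the set of $r$-jets $(z,(W_\alpha)_{|\alpha|\le r})$ such that $(z,p)\in\Sigma$, where $p_i=W_{e_i}$, and such that the total derivatives of $H(z,\nabla W)$ of order below $r$ vanish. The conditions of order $j$ prescribe the contraction of the tensor of $(j+1)$st derivatives with $\partial_pH\ne0$. Contraction with a nonzero vector is surjective on symmetric tensors. So $\mathcal E$ is an iterated affine bundle over $\Sigma\times\R$, and hence a connected analytic manifold. The algebra $\mathcal B$ of functions on $\mathcal E$ generated by $z$, $e^p$ and the $W_\alpha$ is therefore an integral domain.

We may replace $H$ by $\Delta$ in the conditions on the total derivatives. Where $\partial_{p_1}\Delta\ne0$, they express every $W_\alpha$ with $|\alpha|\ge2$ rationally through $z$, $e^p$ and the $W_\beta$ with $\beta_1=0$. The fraction field of $\mathcal B$ is thus generated by $z$, $e^p$, $p_1$ and these $n_r$ functions $W_\beta$. They are subject to $\Delta=0$. So $\mathcal B$ has transcendence degree at most $2d+n_r$.

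Evaluation on the jets of $S$ maps $\mathcal B$ onto $\mathcal B_S$. A proper quotient of a finitely generated domain has smaller transcendence degree. So this map is injective:
\begin{equation}\label{eq:dense}
\text{every equation of order at most $r$ that holds for $S$ holds on all of $\mathcal E$.}
\end{equation}
The jets of a smooth solution $W$ lie in $\mathcal E$ away from the equilibria. At the equilibria the equation follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $\Delta'=\det M'$. The analytic function $S=V'(z^*,\cdot)$ is finite on an open set, so the $u'_l$ positively span $\R^d$, and Lemma \ref{lem:basic} applies to the second process. Thus $\Delta'(z,\nabla S)=0$. By \eqref{eq:dense} with $r=1$, $\Delta'$ vanishes on $\Sigma$.

Near $(z^*,0)$, the function $\Delta'$ is $H'$ times a nonvanishing function. The set $\Sigma$ has points arbitrarily close to $(z^*,0)$. So $H'$ vanishes on a nonempty open subset of $\Sigma$, and by analyticity on all of $\Sigma$.

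Let $v(z)\ne0$. The strictly convex function $H'(z,\cdot)$ vanishes on the boundary $\Sigma_z$ of a convex body. It is therefore negative inside and positive outside, like $H(z,\cdot)$. If $v(z)=0$, then $H(z,p)>0$ for $p\ne0$. Continuity gives $H'(z,\cdot)\ge0$, and strict convexity gives $H'(z,p)>0$ for $p\ne0$. So the signs agree everywhere.

Consequently $v(z)$ and $v'(z)$ are either both zero or both outer normals to $\Sigma_z$ at $p=0$. By the Maupertuis principle \cite{HV}, the infimum of the action over the parametrizations of a curve $r$ is
$$\int\sup\{\ip p{\dot r}:H(r,p)\le0\}\,dt .$$
This is the same for both processes. Hence so are the quasi-potentials and the minimum action curves.

(2) Both Hamiltonians are now affine in $z_1$. The coefficient of $z_1$ in $H$ is
$$a(p)=\gamma_1(e^{-p_1}-1)+k_1(e^{p_{\bar1}}-1),$$
and we define $a'$ likewise. The set $\{a=0\}$ is a connected unbounded analytic hypersurface, so it contains no compact hypersurface $\Sigma_z$. Near a point of $\Sigma$ with $a\ne0$, the projection of $\Sigma$ that forgets $z_1$ is open. The function $aH'-a'H$ vanishes on $\Sigma$ and does not depend on $z_1$. So it vanishes identically.

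Since $H>0$ for large $p$, it follows that $a'=0$ on an open part of $\{a=0\}$, and hence on all of it. Both $a$ and $a'$ are linear forms in $(e^{-p_1}-1,e^{p_{\bar1}}-1)$. Therefore $a'=Ca$ and $H'=CH$. Restricting $p$ to the coordinate axes identifies the individual terms.

(3) After clearing denominators, $\Delta'$ belongs to a fixed finite dimensional space of polynomials in $(z,e^p)$. Consider the subspaces of those $P$ with $P(z,e^{\nabla S(z)})=O(|z-z^*|^j)$. They decrease with $j$, so they are constant from some $j_0$ on. If the landscapes agree to order $j_0$, then $\Delta'(z,\nabla S)$ vanishes to every order, and so identically. The $u_l'$ still positively span $\R^d$, since the second landscape is finite near $z^*$. These two facts are all that was used in (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On the graph $p=\nabla S(z)$, the functions $z_2,\dots,z_d,p,e^p$ are algebraically independent by \eqref{eq:list}. The relation $\Delta=0$ makes $z_1$ algebraic over $\C(z_2,\dots,z_d,e^p)$. A relation $P(z,p)=0$ would make it algebraic over $\C(z_2,\dots,z_d,p)$ too. It would then be algebraic over $\C(z_2,\dots,z_d)$, which is absurd. The last assertion follows from Theorem \ref{thm:marg}, since the landscape of a rational process solves the nontrivial equation $\det M'=0$.
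\end{proof}

\section*{Appendix}

\noindent{\bf Proof of Lemma \ref{lem:basic}.}
The principal eigenvalue of $Q+\diag(a)$ is simple. As a function of $a$ it is analytic and convex, with positive partial derivatives. At $a=0$ these form the stationary law $\varpi$ of $Q$. Take $a_i=\sum_l\lambda_l(z,i)(e^{\ip p{u_l}}-1)$. Then $H\ge\sum_i\varpi_ia_i$, and $\partial_p^2H$ dominates a positive combination of the matrices $u_lu_l^T$. This gives the statements on $H$. For a gene network, the cone of the $u_l$ contains all $-e_i$ and the $e_i$ with $i\le2N$. By induction along $R_1,\dots,R_K$ it contains the other $e_i$.

Let $A=\nabla v(z^*)$ and $B=\partial^2_pH(z^*,0)$. The linearized Hamiltonian system is $\dot z=Az+Bp$, $\dot p=-A^Tp$. Its unstable subspace is $z=Cp$, with $C=\int_0^\infty e^{tA}Be^{tA^T}dt>0$. The local unstable manifold of $(z^*,0)$ is analytic and Lagrangian, and it lies in $\{H=0\}$. So it is the graph of $\nabla W$ for an analytic $W$ with $W(z^*)=0$, $\nabla W(z^*)=0$ and $\nabla^2W(z^*)=C^{-1}$.

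In a small ball, $L(r,\dot r)\ge\ip{\nabla W(r)}{\dot r}$, with equality along the characteristics that issue from $z^*$. A path that leaves the ball costs at least the minimum of $W$ on its boundary. Hence $V(z^*,\cdot)=W$ near $z^*$.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{pro:wkb}.}
Fix $0<t<1$. On $\{S<2a\}$ put $\psi(z,i)=e^{ntS(z)}\eta_i(z)$, where $\eta(z)$ is the normalized positive eigenvector of $M(z,t\nabla S(z))$. By \eqref{eq:HJ} and the strict convexity of $H$,
$$\mathcal L_n\psi=\big(nH(z,t\nabla S)+O(1)\big)\psi\le\big(C-c_0n|z-z^*|^2\big)\psi$$
with $c_0>0$. Let $\bar\psi=\min(\psi,e^{3nta/2})$ on $\{S<2a\}$, and $\bar\psi=e^{3nta/2}$ elsewhere. This function is constant off a finite set, so $\pi_n(\mathcal L_n\bar\psi)=0$. For large $n$, we have $\mathcal L_n\bar\psi\le0$ where $\bar\psi$ is maximal, and $\mathcal L_n\bar\psi\le\mathcal L_n\psi$ elsewhere. On $B_n=\{c_0n|z-z^*|^2\le C+1\}$ the function $\psi$ is bounded uniformly in $n$. Hence
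$$\int_Ue^{ntS}\,d\pi_n\le C'\pi_n(B_n).$$
Letting $t\to1$ gives the upper bound. The same estimate gives $\pi_n(B_n)\ge\pi_n(U)/C'$.

For the lower bound, choose a smooth path $r$ in $U$ from $z^*$ to $z$ with action at most $S(z)+\epsilon$. We use the lower bound of the LDP \cite{KS,LL}, which involves only the rates near $r$. It says that, from any initial states with $z_n(0)\to z^*$, the process stays within $\epsilon$ of $r$ with probability at least $e^{-n(S(z)+\epsilon+o(1))}$. Start the process from $\pi_n$, restrict to $B_n$, and use stationarity.\qed

\end{document}
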